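# Multiple vector bundles and duality: relations, splitting and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical isomorphisms between iterated duals of an $n$-fold vector bundle are listed, and a presentation of the group of duality functors is obtained for every $n$. This group splits over $S_{n+1}$ if and only if $n\not\equiv3\pmod 4$. These results settle two problems left open by Gracia-Saz and Mackenzie. It is also proved that, when the building bundles have positive ranks, every invertible natural operation is an iterated dual composed with a twist by line bundles, apart from one explicit family of exceptions for $n=3$.

## 1. Introduction

A double vector bundle can be dualized with respect to either of its two structures. Konieczna and Urbański proved in [6] that three successive right duals lead back, by a canonical isomorphism, to the original bundle; an equivalent fact was found by Mackenzie [7]. Triple vector bundles were considered in [8]. Grabowski and Rotkiewicz [2] showed that an $n$-fold vector bundle and its $n$ duals form a family closed under duality, up to natural identifications.

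The most precise earlier results are due to Gracia-Saz and Mackenzie ([3], [4]). They study the group $\mathcal{DF}_n$ generated by the dualizations $X_1,\dots,X_n$, modulo natural isomorphisms which are the identity on the building bundles. They show that it is an extension of $S_{n+1}$ by $(\mathbb Z/2)^{(n+1)(n-2)/2}$, and they describe the kernel by graphs on $n+1$ vertices. They give defining relations for $n\le4$ and leave the general case open. They prove that the extension splits for $n=4$ and for $n\equiv2\pmod4$, and does not split for $n=3$. The case $n=8$ is named in [4] as unknown.

Sections 2–4 translate duality into the language of the structure group. In Section 5 we write down all canonical isomorphisms between iterated duals. The use of graphs and of the action on changes of decomposition is taken from [3] and [4]. We include proofs because the signs are needed later.

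The main results are in Sections 6–8. Theorem 10 states that, for every $n\ge4$, the group $\mathcal{DF}_n$ is defined by the relations
$$X_i^2=(X_iX_j)^3=(X_iX_jX_iX_kX_lX_k)^2=(X_iX_jX_kX_l)^5=1,$$
where the indices are distinct. The second relation expresses the duality of double vector bundles. Thus two further identities, both first appearing for $n=4$, suffice for all $n$, and neither can be omitted. Theorem 11 states that $\mathcal{DF}_n\to S_{n+1}$ splits exactly when $n\not\equiv3\pmod4$. In the remaining cases no change of sign conventions removes the obstruction. Theorem 12 shows that there are no other dualities: up to twists by line bundles, every invertible natural operation is an iterated dual. The only exceptions occur for triple vector bundles whose side bundles and ultracore are line bundles. The building bundles are assumed to have positive ranks.

In Section 9 we recover the theorem of [6] as the case $n=2$ of a formula for the $(n+1)$-st right dual, and we give explicit splittings. Related presentation and splitting problems for other extensions of symmetric groups are treated in [9] and [1].

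## 2. Multiple vector bundles

Throughout, $n\ge2$, $[n]=\{1,\dots,n\}$, $V=\{0,1,\dots,n\}$ and $I^c=V\setminus I$. The group $S_{n+1}$ permutes $V$, and $S_n$ is the stabilizer of $0$.

An *$n$-fold vector bundle* is a manifold $K$ with $n$ numbered vector bundle structures whose homotheties $h_1(t),\dots,h_n(t)$ commute. Its base is $M=h_1(0)\cdots h_n(0)K$. A morphism is a smooth map which intertwines the homotheties.

### Local coordinates

A *type* is a family $r=(r_I)$ of positive integers indexed by the nonempty subsets of $[n]$. Put $E_I=\mathbb R^{r_I}$ and $Y(r)=\prod_IE_I$. This is an $n$-fold vector bundle over a point: $h_i(t)$ multiplies the component $y_I$ by $t$ if $i\in I$, and fixes it otherwise.

We use the structure theorem of [2, Section 4] and [5]: locally over its base, every $n$-fold vector bundle is isomorphic to the product of the base with such a model (where ranks zero must in general be allowed). The transition functions take values in the Lie group $G=G(r)$ of automorphisms of $Y(r)$. These are the maps
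$$y'_I=A_Iy_I+\sum\varphi_{J_1\dots J_k}(y_{J_1},\dots,y_{J_k}),\tag{1}$$
where $A_I\in GL(E_I)$, the sum runs over the partitions of $I$ into $k\ge2$ blocks, and the maps $\varphi$ are multilinear. The matrices $A_I$ are the transition functions of vector bundles $K_I\to M$, called the *building bundles*. The $K_i$ are the side bundles and $K_{[n]}$ is the ultracore. A *statomorphism* [3] is an isomorphism which induces the identity on all building bundles.

Let $\mathcal V(r)$ be the category of $n$-fold vector bundles of type $r$, with those morphisms which restrict to isomorphisms between the fibres over points of the bases.

**Definition 1.** An *operation* is a functor $\mathcal V(r)\to\mathcal V(r')$ which preserves bases and base maps. It is *invertible* if it is an equivalence of categories.

A Lie group homomorphism $\Phi\colon G(r)\to G(r')$, applied to transition functions, defines an operation.

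**Proposition 2.** *Every operation is naturally isomorphic to one defined by a homomorphism $\Phi$. If the operation is invertible, then $\Phi$ is an isomorphism. The natural isomorphisms between the operations defined by $\Phi$ and $\Psi$ are given, in charts, by the constant elements $a\in G(r')$ such that $\Psi(g)=a\Phi(g)a^{-1}$ for all $g$.*

*Proof.* Let $F$ be an operation and identify $F(Y(r))$ with $Y(r')$. On automorphisms of $Y(r)$, the functor gives a homomorphism $\Phi$, which is bijective if $F$ is invertible. For any manifold $O$, the image of the projection $O\times Y(r)\to Y(r)$ trivializes $F(O\times Y(r))$. Using the inclusions of fibres, we see that $F$ sends the automorphism given by $x\mapsto g(x)$ to the one given by $x\mapsto\Phi(g(x))$. The choice $O=G(r)$, $g(x)=x$ shows that $\Phi$ is smooth. Applied to the charts of a bundle, the same observation identifies $F$ with the operation defined by $\Phi$.

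The inclusions of fibres also show that a natural isomorphism is given in every chart by its value $a$ on $Y(r)$. Naturality and independence of the chart both amount to $\Psi(g)a=a\Phi(g)$. ∎

## 3. The structure group

We have $G=L\ltimes U$, where $L$ consists of the linear maps (1), and $U$ is the simply connected nilpotent group of maps with all $A_I=1$.

For $\emptyset\ne I\subset[n]$ put $r_{I^c}=r_I$. Let $E_{I^c}=\mathbb R^{r_I}$ be paired with $E_I$ by the dot product, and let $y_{I^c}$ be its variable. An element of $L$ is then a family $(A_I)$, indexed by all nonempty proper subsets of $V$, with $A_{I^c}=(A_I^{T})^{-1}$. We call $[I]=\{I,I^c\}$ a *cut*. It *occurs* in a partition of $V$ if $I$ or $I^c$ is a block.

An element of the Lie algebra $\mathfrak g$ is a vector field $\sum_{I\subset[n]}\xi_I\cdot\partial/\partial y_I$. We represent it by its Hamiltonian $H=\sum y_{I^c}\cdot\xi_I$. By (1),
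$$\mathfrak g=\bigoplus_P\mathfrak g_P,\qquad\mathfrak g_P=\bigotimes_{I\in P}E_I^*,$$
where $P$ runs over the partitions of $V$ with at least two blocks, and $\mathfrak g_P$ is the space of multilinear forms in the variables $y_I$, $I\in P$. The partitions with two blocks give the Lie algebra $\mathfrak l$ of $L$. The set $\Pi$ of partitions with at least three blocks gives the Lie algebra $\mathfrak u$ of $U$. For $I\subset[n]$ with $|I|\ge2$, let $P(I)\in\Pi$ consist of $I^c$ and the one-element subsets of $I$.

**Proposition 3.**

1. *For $P\in\Pi$, the spaces $\mathfrak g_P$ are pairwise nonisomorphic $L$-modules, and they are absolutely irreducible under $\mathfrak s=\bigoplus_{I\subset[n]}\mathfrak{sl}(E_I)$.*
2. *Let $P,Q\in\Pi$. At most one block $I\in P$ satisfies $I^c\in Q$. If there is none, then $[\mathfrak g_P,\mathfrak g_Q]=0$. Otherwise, for $f\in\mathfrak g_P$ and $f'\in\mathfrak g_Q$,*
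$$[f,f']=\epsilon(I)\,\frac{\partial f}{\partial y_I}\cdot\frac{\partial f'}{\partial y_{I^c}},\qquad\epsilon(I)=-\epsilon(I^c)=\pm1,\tag{2}$$
*and $[\mathfrak g_P,\mathfrak g_Q]=\mathfrak g_{P*Q}$, where $P*Q=(P\cup Q)\setminus\{I,I^c\}$.*
3. *The centre of $G$ and the centralizer of $U$ in $L$ are both equal to $Z=\{h_1(t_1)\cdots h_n(t_n):t_i\neq0\}$.*
4. *A Lie group isomorphism $\Phi\colon G(r)\to G(r')$ maps $U$ onto $U'$. After conjugation by an element of $U'$, it also maps $L$ onto $L'$.*

*Proof.* (1) No two blocks of $P$ are complementary. Hence $\mathfrak g_P$ is a tensor product of standard or dual standard modules of different factors of $L$. The scalar $t\in GL(E_I)$ acts on it by $t^{-1}$ if $I\in P$, by $t$ if $I^c\in P$, and trivially otherwise. These characters determine $P$.

(2) Two such blocks would have disjoint complements and would therefore cover $V$, which is impossible. The bracket of vector fields corresponds to the canonical Poisson bracket of their Hamiltonians, and this gives (2). Contractions of decomposable tensors span $\mathfrak g_{P*Q}$.

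(3) The group $Z$ is central by the definition of $G$. A central element commutes with $2\cdot\mathrm{id}\in L$, so it is linear. If an element of $L$ acts trivially on every $\mathfrak g_{P(I)}=\operatorname{Hom}(\bigotimes_{i\in I}E_i,E_I)$, then all $A_I$ are scalars and $A_I=\prod_{i\in I}A_i$.

(4) The Euler vector field is central in $\mathfrak l$ and acts invertibly on $\mathfrak u$. Thus $\mathfrak u=[\mathfrak g,\operatorname{rad}\mathfrak g]$, and $\Phi(U)=U'$. The complement $\Phi(L)$ of $U'$ has a central element $\mu$ with linear part $2\cdot\mathrm{id}$. Suppose that the lowest nonlinear term $p$ of $\mu$ has degree $k$. Conjugation by $y\mapsto y+p(y)/(2-2^k)$ removes it. Since all degrees are at most $n$, after finitely many steps $\mu=2\cdot\mathrm{id}$. Then $\Phi(L)$ commutes with $2\cdot\mathrm{id}$, so it is contained in $L'$, and hence equal to $L'$. ∎

## 4. The duals

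The *dual* $X_iK$ is the vector bundle dual to the $i$-th structure of $K$. This dual structure keeps the number $i$. The other homotheties are determined, as in [6], by
$$\langle h_j(t)v,h_j(t)a\rangle=t\langle v,a\rangle,\qquad j\ne i.$$
On morphisms we use the inverse transpose, so $X_i$ is covariant. For $\rho\in S_n$, the *flip* $\rho$ gives the $j$-th structure the number $\rho(j)$. A *word* is a composition of duals and flips.

A permutation $\sigma\in S_{n+1}$ acts on types by $(\sigma r)_{\sigma I}=r_I$, on $L$ by $(\sigma A)_{\sigma I}=A_I$, and on Hamiltonians by renaming $y_I$ as $y_{\sigma I}$.

Let $\mathcal G$ be the group of simple graphs on $V$, with edges added modulo $2$. We write $ab$ for an edge and $\partial\gamma$ for the set of vertices of odd degree. Subsets of $V$ are also added modulo $2$. Let $\gamma(P)$ be the number of edges of $\gamma$ which join different blocks of $P$, and let $D_\gamma$ multiply $\mathfrak g_P$ by $(-1)^{\gamma(P)}$.

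**Definition 4.** The *symbol* of $X_i$ is $(0i,(0\,i))\in\mathcal G\rtimes S_{n+1}$, and the symbol of a flip $\rho$ is $(0,\rho)$. The symbol of a word is the product of the symbols of its letters, with $(\gamma,\sigma)(\gamma',\sigma')=(\gamma+\sigma\gamma',\sigma\sigma')$.

Thus the graph of $X_{i_1}X_{i_2}\cdots$ is the sum of the edges of the walk
$$0,\quad(0\,i_1)0,\quad(0\,i_1)(0\,i_2)0,\quad\dots\tag{3}$$

**Proposition 5.** *A word with symbol $(\gamma,\sigma)$ is the operation defined by the isomorphism $G(r)\to G(\sigma r)$ which equals $\sigma$ on $L$ and $D_\gamma\sigma$ on $\mathfrak g$. Moreover, $\partial\gamma=\{0\}+\{\sigma0\}$.*

*Proof.* Since $\sigma D_\gamma=D_{\sigma\gamma}\sigma$, both assertions are stable under composition. They are clear for flips, so we consider $X_i$.

A chart of $K$ gives a chart of $X_iK$. Its coordinates are the base coordinates $y_I$, $i\notin I\subset[n]$, and the dual fibre coordinates $y_{I^c}$, $i\in I\subset[n]$. These are all the $y_J$ with $J\subset V\setminus\{i\}$. The homothety $h_i$ scales $y_J$ when $0\in J$, and $h_j$, $j\neq i$, scales it when $j\in J$. Renaming the variables by $(0\,i)$ therefore gives a chart of type $(0\,i)r$. This proves the assertion about $L$.

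Write the Hamiltonian of a vector field as $H'+H''$, where $H''=\sum_{i\in I\subset[n]}y_{I^c}\cdot\xi_I$. Then $H''$ collects the partitions which separate $0$ from $i$. The dual vector field has the same base components. Its component along $y_{J^c}$, for $i\in J\subset[n]$, is $-\partial H''/\partial y_J$. Since $H''$ is linear in these variables $y_J$ taken together, the new Hamiltonian is
$$H'-\sum_{i\in J\subset[n]}y_J\cdot\frac{\partial H''}{\partial y_J}=H'-H''=D_{0i}(H'+H'').$$
It remains to rename the variables by $(0\,i)$, which commutes with $D_{0i}$. ∎

In particular, words with the same symbol have the same transition functions. This remains true if some ranks are zero.

## 5. Canonical isomorphisms

Each letter has an inverse, so it is enough to compare a word with the identity.

**Theorem 6.** *Let $W$ be a word with symbol $(\gamma,\sigma)$, considered on $\mathcal V(r)$.*

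1. *$W$ is naturally isomorphic to the identity if and only if $\sigma=1$.*
2. *If $\sigma=1$, the natural isomorphisms $K\to WK$ are exactly the maps given in charts by*
$$y_I\longmapsto(-1)^{q(I)}\Big(\prod_{i\in I}t_i\Big)\,y_I,\qquad t_1,\dots,t_n\in\mathbb R\setminus\{0\},\tag{4}$$
*where $q(I)$ is the number of edges of $\gamma$ contained in $I$.*
3. *If $\sigma=1$, there is a natural statomorphism $K\to WK$ if and only if $\gamma=0$. This holds also when naturality is required only with respect to statomorphisms.*

*Proof.* A permutation $\sigma\ne1$ moves some cut. It therefore either changes the type or acts nontrivially on the centre of $G/U$. Hence $W$ is not an inner automorphism, and Proposition 2 applies.

Let $\sigma=1$. All degrees of $\gamma$ are even, so every cut is crossed by an even number of edges. Let $a\in L$ multiply $y_I$ by $(-1)^{q(I)}$ for $I\subset[n]$. For $P=\{I^c,J_1,\dots,J_k\}$ with $0\in I^c$, the operator $\operatorname{Ad}a$ acts on $\mathfrak g_P$ by $(-1)^{q(I)-\sum q(J_m)}$. The exponent counts the edges between different blocks $J_m$, so it has the parity of $\gamma(P)$. Hence $\operatorname{Ad}a=D_\gamma$. Since $a$ is central in $L$ and $U$ is connected, $W$ is conjugation by $a$. Now (1) and (2) follow from Propositions 2 and 3(3).

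If $\gamma=0$, then (4) with all $t_i=1$ is a statomorphism. Conversely, a statomorphism natural in the weaker sense gives $u\in U$ with $D_\gamma=\operatorname{Ad}u$ on $\mathfrak u$. A unipotent involution is the identity. Applied to the partitions $\{\{i\},\{j\},\{i,j\}^c\}$ with $i,j\in[n]$, this shows that $\gamma$ has no edge in $[n]$. As all degrees are even, $\gamma=0$. ∎

The group $\mathcal{DF}_n$ of [4] consists of the words in $X_1,\dots,X_n$ modulo natural statomorphisms. By Theorem 6 it is the subgroup of $\mathcal G\rtimes S_{n+1}$ generated by the symbols of the $X_i$.

In any group with given elements $x_1,\dots,x_n$ we put
$$\tau_{kl}=x_kx_lx_k,\qquad c^i_{kl}=(\tau_{kl}x_i)^2.$$
In such expressions, different letters denote different indices. For $x_i=X_i$, rule (3) gives the symbols
$$\tau_{kl}=(0k+kl+l0,\,(k\,l)),\qquad c^i_{kl}=(0k+ki+il+l0,\,1).\tag{5}$$
The following description is essentially that of [4].

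**Proposition 7.** *The group $\mathcal{DF}_n$ consists of the pairs $(\gamma,\sigma)$ such that $\partial\gamma=\{0\}+\{\sigma0\}$ and $(-1)^{|\gamma|}=\operatorname{sgn}\sigma$. Its order is $2^{\binom n2-1}(n+1)!$.*

*Proof.* These pairs form a group containing $\mathcal{DF}_n$, and both groups map onto $S_{n+1}$. Restriction to $[n]$ is a bijection from the graphs on $V$ with even degrees to all graphs on $[n]$, and it preserves the parity of the number of edges. It sends the graph of $c^i_{kl}$ to $ik+il$. Such pairs of adjacent edges span the graphs on $[n]$ with an even number of edges. So the two kernels coincide and have order $2^{\binom n2-1}$. ∎

## 6. Relations between the duals

Consider the following relations, for all choices of distinct indices:
$$\begin{aligned}
&\text{(R1)}\quad x_i^2=1,&&\text{(R4)}\quad(x_ix_jx_ix_kx_lx_k)^2=1,\\
&\text{(R2)}\quad(x_ix_j)^3=1,&&\text{(R5)}\quad(x_ix_jx_kx_l)^5=1.\\
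&\text{(R3)}\quad(x_ix_jx_ix_k)^4=1,\qquad
\end{aligned}$$
Given (R1), the relations (R2), (R3) and (R4) say that $\tau_{ij}=\tau_{ji}$, that $(c^k_{ij})^2=1$, and that $\tau_{ij}$ commutes with $\tau_{kl}$. By (5) they hold in $\mathcal{DF}_n$. So does (R5), because its permutation is trivial and its walk (3) goes four times round the pentagon $0,i,j,k,l$.

Write $x[g]=xgx^{-1}$. In any group satisfying (R1) and (R2),
$$c^i_{kl},\ c^k_{il},\ c^l_{ik}\ \text{ commute and have product }1,\tag{6}$$
$$x_i[c^i_{kl}]=(c^i_{kl})^{-1},\qquad x_k[c^i_{kl}]=(c^l_{ik})^{-1}.\tag{7}$$
It suffices to check this in the Coxeter group defined by (R1) and (R2) on $x_i,x_k,x_l$. That group is generated by the reflections in the sides of an equilateral triangle. There $\tau_{kl}$ is the reflection in the line parallel to side $i$ through the opposite vertex. Hence $c^i_{kl}$ is the translation by $4a_i$, where $a_i$ is the altitude vector from side $i$ to that vertex. We have $a_i+a_k+a_l=0$, and the reflections $x_i$, $x_k$ send $a_i$ to $-a_i$, $-a_l$ respectively.

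Conjugating (R4) by $x_i$ shows that $x_j$ commutes with $x_i\tau_{kl}x_i$. Thus (R4) adds the identity
$$x_j[c^i_{kl}]=(x_j\tau_{kl}x_j)(x_i\tau_{kl}x_i)=(c^j_{kl})^{-1}c^i_{kl}.\tag{8}$$

**Proposition 8.** *Let $\Gamma$ be generated by elements $x_1,\dots,x_n$ satisfying (R1)–(R4). Suppose that all the $c^i_{kl}$ commute and that*
$$c^i_{kl}\,c^i_{jk}\,c^i_{jl}=1.\tag{9}$$
*Then $|\Gamma|\le|\mathcal{DF}_n|$.*

*Proof.* By (7) and (8), the subgroup $N$ generated by the $c^i_{kl}$ is normal. Since $\tau_{ij}[x_i]=x_j$, the elements $x_1,\tau_{12},\dots,\tau_{n-1,n}$ generate $\Gamma$. Modulo $N$ they satisfy the Coxeter relations of $S_{n+1}$. Indeed, $x_1\tau_{12}=x_2x_1$ and $\tau_{ij}\tau_{jk}=x_j[x_ix_k]$ have cube $1$, and the other pairs commute by (R4) or by the definition of $N$. So $|\Gamma/N|\le(n+1)!$.

The group $N$ is an elementary abelian $2$-group. When we pass from indices smaller than $p$ to indices at most $p$, where $p\ge3$, it is enough to add the $p-1$ generators $c^1_{2p}$ and $c^p_{1k}$, $1<k<p$. Indeed, (6) and (9) give successively
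$$c^p_{kl}=c^p_{1k}c^p_{1l},\quad c^1_{kp}=c^1_{2p}c^1_{2k},\quad c^k_{1p}=c^1_{kp}c^p_{1k},\quad c^k_{lp}=c^k_{1p}c^k_{1l}.$$
Hence $N$ has rank at most $\sum_{p=3}^n(p-1)=\binom n2-1$. ∎

### Two auxiliary groups

Let $n\ge4$. We need a group in which (R5) fails and another in which (R4) fails. The first uses the classical spin cover of the symmetric group.

**(A)** Let $C_1$ be the Clifford algebra with anticommuting generators $f_{ab}=f_{ba}$ of square $1$, one for each edge on $V$. The group $S_{n+1}$ acts on it by permuting indices. Let $C_2$ be the Clifford algebra of the Euclidean space with orthonormal basis $b_0,\dots,b_n$, with trivial action. The vectors $v_i=(b_0-b_i)/\sqrt2$ satisfy $v_i^2=1$ and $v_iv_j+v_jv_i=1$. Using the ungraded tensor product, put
$$x_i=(f_{0i}\otimes v_i,\,(0\,i))\in(C_1\otimes C_2)^\times\rtimes S_{n+1}.$$
Then (R1) holds, and
$$\tau_{ij}=(f_{0i}f_{ij}f_{j0}\otimes(v_i-v_j),\,(i\,j)).$$
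Both tensor factors change sign when $i$ and $j$ are exchanged, which gives (R2). Both anticommute with the corresponding factors of $\tau_{kl}$, which gives (R4).

Put $F=f_{01}f_{12}f_{23}f_{34}f_{40}$ and $w=v_1v_2v_3v_4$. Then $(x_1x_2x_3x_4)^5=(F^4\otimes w^5,1)$ and $F^4=1$. The element $w$ of the spin group covers a $5$-cycle, which is a rotation with angles $2\pi/5$ and $4\pi/5$. So $w=\pm\exp(\pi\iota_1/5)\exp(2\pi\iota_2/5)$, where $\iota_1,\iota_2$ are unit bivectors of orthogonal planes. The scalar part of $w$ is $\frac14-\frac14+\frac14=\cos\frac\pi5\cos\frac{2\pi}5$, so the sign is $+$. Hence $w^5=-1$, and (R5) fails.

**(B)** Take instead anticommuting generators $f_{ab}=-f_{ba}$ of square $-1$, and put $x_i=(f_{0i},(0\,i))$. Now (R1) holds, and $\tau_{ij}=(f_{0i}f_{ij}f_{j0},(i\,j))$ is symmetric in $i,j$. By (5), the element $c^i_{kl}$ is, up to sign, a product of four distinct generators, so its square is $1$. The relation (R5) holds because $F^4=1$. However, $\tau_{ij}$ and $\tau_{kl}$ anticommute, so (R4) fails.

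**Proposition 9.** *Let $\Gamma$ be the group with generators $x_1,\dots,x_4$ and relations (R1), (R2), (R4). Then (R3) holds in $\Gamma$. The element $(x_1x_2x_3x_4)^5$ is central of order $2$, and the quotient by it is $\mathcal{DF}_4$.*

*Proof.* Here $\{i,j,k,l\}=\{1,2,3,4\}$. Let $d_{ji}$ denote the element (8), so that $d_{ij}=d_{ji}^{-1}$. Conjugating (6) by $x_j$, we see that $d_{ji},d_{jk},d_{jl}$ commute and have product $1$. Thus two $d$'s with a common index commute. Also $d_{kl}=(d_{ki}d_{kj})^{-1}$ commutes with $d_{ij}$. So all the $d$'s commute.

By (7), $d_{ij}=(x_ix_k)[(c^l_{jk})^{-1}]$. Using $x_kx_ix_k=x_ix_kx_i$, (7) and (8), we obtain
$$x_k[d_{ij}]=(x_ix_k)\big[(c^l_{jk})^{-1}c^i_{jk}\big]=x_i\big[c^j_{kl}(c^j_{ik})^{-1}\big]=d_{ij}c^k_{ij}.\tag{10}$$

**The relation (R3).** Exchanging $i$ and $j$ in (10) and inverting gives $x_k[d_{ij}]=(c^k_{ij})^{-1}d_{ij}$. Hence conjugation by $d_{ij}$ inverts $a=c^k_{ij}$, and likewise $b=c^l_{ij}$. It fixes $d_{kl}=a^{-1}b$, so $a^2=b^2$. Denote this square by $s_{ij}$. By (7), $x_i[s_{ij}]$ equals both $s_{ik}^{-1}$ and $s_{il}^{-1}$. Therefore all $s_{ij}$ are equal to one element $s$, and $x_i[s]=s^{-1}$. It follows that $d_{ji}^2=x_j[s]=s^{-1}$ for every ordered pair. Since $d_{ij}=d_{ji}^{-1}$, we get $s^2=1$. By (6), $s^3=1$. Thus $s=1$, and all $c$'s and $d$'s have square $1$.

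**A central element.** The element $d_{ij}d_{kl}=d_{ij}d_{ik}d_{jk}$ is symmetric in $i,j,k$ and also in $k,l$. So it does not depend on the order of the indices; call it $z$. We have $z^2=1$. By (10),
$$x_k[z]=d_{ij}c^k_{ij}c^l_{ij}=d_{ij}d_{kl}=z,$$
so $z$ is central. Consequently,
$$z=x_j[d_{ji}c^k_{ij}c^l_{ij}]=c^i_{kl}c^i_{jk}c^i_{jl}.$$
By (5), the image of $z$ in $\mathcal{DF}_4$ is trivial.

**The quotient.** In $\Gamma/\langle z\rangle$ the relation (9) holds, so two $c$'s with the same upper index commute. Put $p=c^k_{il}$, $q=c^l_{ik}$, $p'=c^k_{jl}$, $q'=c^l_{jk}$. Then
$$pp'qq'=c^k_{ij}c^l_{ij}=d_{kl}=d_{ij}=c^i_{kl}c^j_{kl}=pqp'q'.$$
(This is the row and column computation of the Mermin–Peres square.) Hence $p'$ commutes with $q$, and by symmetry $q'$ commutes with $p$. By (6), the $c$'s with indices $i,k,l$ lie in $\langle p,q\rangle$, and those with indices $j,k,l$ lie in $\langle p',q'\rangle$. So all the $c$'s commute, and Proposition 8 gives $\Gamma/\langle z\rangle=\mathcal{DF}_4$.

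Since (R5) holds in $\mathcal{DF}_4$, the element $(x_1x_2x_3x_4)^5$ is $1$ or $z$. The group (A) shows that it is not $1$. ∎

**Theorem 10.** *For every $n\ge2$, the relations (R1)–(R5) are a presentation of $\mathcal{DF}_n$ on the generators $X_1,\dots,X_n$. For $n\ge4$, the family (R3) is redundant, and neither of the families (R4), (R5) follows from the other four.*

*Proof.* Let $\Gamma$ be the group with this presentation. It maps onto $\mathcal{DF}_n$, so it is enough to verify the hypotheses of Proposition 8. For $n\le3$ they follow from (6).

Let $n\ge4$. By Proposition 9, every identity in at most four generators which holds for symbols holds in $\Gamma$. This gives (9). It also shows that, if $\{a,b\}$ meets $\{i,k,l\}$, conjugation by $\tau_{ab}$ acts on $c^i_{kl}$ by applying $(a\,b)$ to its indices. The same is true if these sets are disjoint, by (R4) and the identity
$$c^i_{kl}=\tau_{kl}\tau_{ik}\tau_{il}\tau_{ik}.$$
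By this identity again, conjugation by $c^i_{kl}$ acts on all the $c$'s through the permutation $(k\,l)(i\,k)(i\,l)(i\,k)=1$. So the $c$'s commute.

The redundancy of (R3) follows from Proposition 9. In particular (R3) holds in (A). The groups (A) and (B) then give the last assertion. ∎

## 7. The action of the symmetric group

Call a type *symmetric* if it is fixed by $S_{n+1}$. For such a type, $S_{n+1}$ acts on $G/U=L$; this is its action on the building bundles. Condition (3) below allows this action to be lifted by arbitrary operations, for instance by duals with modified signs.

**Theorem 11.** *The following conditions are equivalent.*

1. *$n\not\equiv3\pmod4$.*
2. *The homomorphism $\mathcal{DF}_n\to S_{n+1}$ splits.*
3. *For some (equivalently, every) symmetric type, the action of $S_{n+1}$ on $G/U$ lifts to an action on $G$ by Lie group automorphisms.*

*Proof.* $(1\Rightarrow2)$ We use a variant of the inversion set of a permutation. Let $\Theta$ be an orientation of the complete graph on $V$, and let $O$ be its set of vertices of odd out-degree. Reversing an edge $ab$ changes $O$ by $\{a,b\}$. Hence $O$ can be any set with $|O|\equiv\binom{n+1}2\pmod2$. We choose $O=\{0\}$ if $n\equiv1,2\pmod4$, and $O=[n]$ if $n\equiv0\pmod4$.

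Let $\gamma_\sigma$ consist of the edges oriented differently by $\Theta$ and $\sigma\Theta$. Then $\gamma_{\sigma\sigma'}=\gamma_\sigma+\sigma\gamma_{\sigma'}$, so $\sigma\mapsto(\gamma_\sigma,\sigma)$ is a homomorphism. We have
$$\partial\gamma_\sigma=O+\sigma O=\{0\}+\{\sigma0\}.$$
For $\sigma=(a\,b)$, the graph $\gamma_\sigma$ consists of the edge $ab$ and of pairs of edges $ac,bc$. Hence $(-1)^{|\gamma_\sigma|}=\operatorname{sgn}\sigma$ for transpositions, and so for all $\sigma$. By Proposition 7, the homomorphism takes values in $\mathcal{DF}_n$.

$(2\Rightarrow3)$ For every symmetric type this follows from Proposition 5.

$(3\Rightarrow1)$ Let $\sigma\mapsto\Phi_\sigma$ be a lift for some symmetric type. By Proposition 3(4), conjugation by an element of $U$ turns $\Phi_\sigma$ into an automorphism $\Psi_\sigma$ which equals $\sigma$ on $L$. By Proposition 3(1) and Schur's lemma,
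$$\Psi_\sigma=\lambda(\sigma,P)\,\sigma\quad\text{on }\mathfrak g_P,\ P\in\Pi,$$
with scalars $\lambda(\sigma,P)$. The group $U$ acts trivially on the graded space associated with the filtration of $\mathfrak u$ by the number of blocks. So $\Phi_\sigma$ and $\Psi_\sigma$ induce the same map on that space. As $\Psi_\sigma$ preserves the grading, $\sigma\mapsto\Psi_\sigma|_{\mathfrak u}$ is again an action.

Suppose that $4$ divides $n+1$. Choose a Klein four-group acting freely on $V$. The translates of a set of orbit representatives form an invariant partition $P_0$ with four blocks. The function $\sigma\mapsto\lambda(\sigma,P_0)$ is a character of the four-group.

Let $\sigma\ne1$ belong to this group. Number the blocks so that $\sigma$ exchanges $B_1$ with $B_3$ and $B_2$ with $B_4$. Put $I=B_3\cup B_4$,
$$P=\{B_1,B_2,I\},\qquad Q=\sigma P=\{B_3,B_4,I^c\}.$$
Then $P*Q=P_0$. From $\sigma^2=1$ we get $\lambda(\sigma,P)\lambda(\sigma,Q)=1$. Since $\sigma I=I^c$, formula (2) gives $[\sigma f,\sigma f']=-\sigma[f,f']$ for $f\in\mathfrak g_P$ and $f'\in\mathfrak g_Q$. As $\Psi_\sigma$ preserves brackets, $\lambda(\sigma,P_0)=-1$. But a character of the four-group cannot equal $-1$ on all three involutions. ∎

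## 8. Invertible operations

Smooth characters $\chi_1,\dots,\chi_n\colon G\to\mathbb R\setminus\{0\}$ define a homomorphism
$$g\longmapsto g\,h_1(\chi_1(g))\cdots h_n(\chi_n(g)).$$
We call the corresponding operation a *twist*. It replaces $K_I$ by $K_I\otimes\bigotimes_{i\in I}\Lambda_i$, where $\Lambda_i$ is the line bundle associated with $\chi_i$. A twist is the identity on $U$, because $\mathfrak u\subset[\mathfrak g,\mathfrak g]$.

Call a type *exceptional* if $n=3$ and $r_1=r_2=r_3=r_{123}=1$.

**Theorem 12.** *If $r$ is not exceptional, every invertible operation $\mathcal V(r)\to\mathcal V(r')$ is naturally isomorphic to a twist followed by a word in $X_1,\dots,X_n$. For $n\ge3$ the permutation of this word is uniquely determined. If $r$ is exceptional, there is an invertible operation which is not of this form.*

*Proof.* By Propositions 2 and 3(4), we may assume that the operation is given by an isomorphism $\Phi$ with $\Phi(L)=L'$ and $\Phi(U)=U'$. By Proposition 3(1), $\Phi(\mathfrak g_P)=\mathfrak g'_{\pi P}$ for a permutation $\pi$ of $\Pi$. By Proposition 3(2), the ideal of $\mathfrak g$ generated by $\mathfrak g_P$ is the sum of the $\mathfrak g_R$ over all refinements $R$ of $P$. Hence $\pi$ is an automorphism of the ordered set $\Pi$.

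Inner automorphisms and twists preserve each of these ideals, and $S_{n+1}$ acts faithfully on $\Pi$ for $n\ge3$. This proves the uniqueness assertion.

The map $\Phi$ also matches the simple ideals of $\mathfrak l$, namely the $\mathfrak{sl}(E_I)$ with $r_I\ge2$, with those of $\mathfrak l'$. Such an ideal acts nontrivially on $\mathfrak g_P$ exactly when $[I]$ occurs in $P$.

**The permutation.** Let $r$ be nonexceptional. We claim that there is $\sigma\in S_{n+1}$ such that $\pi=\sigma$ and $\Phi(\mathfrak{sl}(E_I))=\mathfrak{sl}(E'_{\sigma I})$ for all $I$. For $n=2$ this is clear, since $\Pi$ has one element and $S_3$ permutes the three cuts arbitrarily.

Let $n\ge3$. The partitions immediately above the finest one are the $P_{ab}$, whose only block with more than one element is $\{a,b\}$. So $\pi$ permutes the edges $ab$. It also preserves their adjacency. For $n\ge4$, two edges are adjacent exactly when some partition lies immediately above both of them and a third edge. For $n=3$, two edges are disjoint exactly when the corresponding summands have nonzero bracket.

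We show that $\pi$ permutes the *stars*, that is, the sets of all edges at a vertex. For $n\ge4$ this is Whitney's argument [10]: four or more pairwise adjacent edges have a common vertex.

For $n=3$, the triples of pairwise adjacent edges are the four stars and the four triangles. Joining the triples which share two edges gives a connected bipartite graph with these two classes. So $\pi$ preserves the classes or exchanges them. By hypothesis, $r_a\ge2$ for some $a\in V$. Among the six summands $\mathfrak g_{P_{bc}}$, the ideal $\mathfrak{sl}(E_a)$ acts nontrivially on exactly those of the triangle opposite to $a$. For a simple ideal of $\mathfrak l'$, the corresponding set is a triangle or a pair of disjoint edges. Thus $\pi$ preserves the classes.

It follows that $\pi$ acts on the edges as some $\sigma\in S_{n+1}$. A partition is determined by the $P_{ab}$ which refine it, so $\pi=\sigma$.

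Finally, a cut is determined by the elements of $\Pi$ in which it occurs. If $|I|,|I^c|\ge2$, then $[I]$ is the only cut occurring in both partitions obtained from $\{I,I^c\}$ by breaking one block into points. The cuts $[\{a\}]$ and $[\{b\}]$ are distinguished by $P_{bc}$ with $c\ne a$. This proves the claim.

**Reduction to a twist.** Choose a word $W$ in the $X_i$ with permutation $\sigma$, and replace $\Phi$ by $W^{-1}\Phi$. Now $r'=r$, and $\Phi$ preserves every $\mathfrak g_P$, $P\in\Pi$, and every $\mathfrak{sl}(E_I)$.

Each cut $[I]$ occurs in some $P\in\Pi$. As an $\mathfrak{sl}(E_I)$-module, $\mathfrak g_P$ is a multiple of $E_I$ or of its dual, and $\Phi$ identifies it with its pull-back by $\Phi|_{\mathfrak{sl}(E_I)}$. Hence $E_I$ is isomorphic to its own pull-back. This means that $\Phi|_{\mathfrak{sl}(E_I)}$ is conjugation by an element of $GL(E_I)$. After conjugation by an element of $L$, the map $\Phi$ is therefore the identity on $\mathfrak s$. By Proposition 3(1),(2), it acts on $\mathfrak g_P$ by a scalar $\lambda_P$, and
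$$\lambda_{P*Q}=\lambda_P\lambda_Q.$$

Conjugating by suitable rescalings of the variables $y_I$, $I\subset[n]$, $|I|\ge2$, we arrange that all $\lambda_{P(I)}=1$. Let $P=\{I^c,J_1,\dots,J_k\}\in\Pi$ with $0\in I^c$. Taking successively the $*$-products with those $P(J_m)$ for which $|J_m|\ge2$ turns $P$ into $P(I)$. Hence $\lambda_P=1$, and $\Phi$ is the identity on $U$.

For $g\in L$, the element $g^{-1}\Phi(g)\in L$ now centralizes $U$. By Proposition 3(3) it lies in the centre $Z$. So $g\mapsto g^{-1}\Phi(g)$ is a homomorphism $G/U\to Z$, and $\Phi$ is a twist.

**The exceptional types.** Here $G=Z\times G_1$, where $G_1$ is defined by $A_1=A_2=A_3=1$. Write the elements of $\mathfrak g_{P_{12}}\oplus\mathfrak g_{P_{03}}$ as
$$y_0y_3\,(\xi\cdot y_{12})+y_1y_2\,(\eta\cdot y_{03}).$$
Put $A=A_{12}$ and $a=A_{123}$. The group $L\cap G_1$ acts by $\xi\mapsto a(A^T)^{-1}\xi$ and $\eta\mapsto A\eta$, and $A$ acts trivially on the other summands of $\mathfrak u$. The only nonzero bracket in $\mathfrak u$ involving these two summands is $\pm(\xi\cdot\eta'-\xi'\cdot\eta)\,y_0y_1y_2y_3$. Consequently, the formulae
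$$A\mapsto a(A^T)^{-1},\qquad(\xi,\eta)\mapsto(\eta,-\xi),$$
with all other components fixed, define an automorphism of $G_1$, and hence of $G$. It exchanges the edges $12$ and $03$ and fixes the other four. No permutation of $V$ does this. ∎

## 9. Examples and applications

### The right dual

Let $R=\rho X_n$, where $\rho=(1\,2\,\dots\,n)$. Thus $R$ dualizes the last structure and moves it to the first place. Its symbol is $(01,(0\,1\,\dots\,n))$, so the symbol of $R^{n+1}$ is the polygon $01+12+\dots+n0$ with the trivial permutation.

By Theorem 6, $R^k$ is naturally isomorphic to the identity if and only if $n+1$ divides $k$. There is exactly one natural isomorphism $K\to R^{n+1}K$ which is the identity on the side bundles. On $K_I$ it is multiplication by
$$(-1)^{\#\{j\,:\ j\in I,\ j+1\in I\}}.$$
A natural statomorphism $K\to R^kK$ exists if and only if $2n+2$ divides $k$.

For $n=2$, give the left structure the number $1$. Then $R$ is the right dual of [6]. In the notation $(f,c,e)=(y_2,y_{12},y_1)$ of that paper, (4) becomes
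$$(f,c,e)\longmapsto(t_2f,\,-t_1t_2c,\,t_1e).$$
The values $t_1,t_2=\pm1$ give the four isomorphisms $\mathcal R_K,\mathcal R_K^\pm,\mathcal R_K^\mp,\mathcal R_K^=$ of [6, Section 6].

### Explicit splittings

Orient every edge towards its smaller vertex, so that the vertex $a$ has out-degree $a$. If $4$ divides $n$, reverse the edges $\{2,4\},\{6,8\},\dots,\{n-2,n\}$. The vertices of odd out-degree are then $1,\dots,n$, as required in the proof of Theorem 11.

For $n=4$, the resulting lifts of $(0\,1),(1\,2),(2\,3),(3\,4)$ are
$$X_1,\qquad X_4X_1X_2X_1X_4,\qquad X_4X_2X_3X_2X_4,\qquad X_2X_3X_4X_3X_2.$$
For $n=8$, put $\beta=\{2,4\}+\{6,8\}$. The elements
$$\big(\{a,a+1\}+\beta+\sigma_a\beta,\ \sigma_a\big),\qquad\sigma_a=(a\ \ a{+}1),\quad0\le a\le7,$$
generate a subgroup of $\mathcal{DF}_8$ which maps isomorphically onto $S_9$.
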